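\documentclass[11pt, oneside, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\partial}
\newcommand{\dbar}{\overline{\partial}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\gmod}{g_{\mathrm{mod}}}
\newcommand{\epsconn}{\varepsilon\text{-Conn}}
\DeclareMathOperator{\mon}{Mon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
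\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dvol}{dvol}

\title{Twistor Rotation for Multiplicative Hitchin Systems at Finite Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott and Pestun identified the twistor rotation of the rational multiplicative Hitchin system with a moduli space of difference connections, in a limit where the radius of the monopole circle is infinite and for a regular value of the framing. We prove an exact identification of holomorphic symplectic spaces. It holds for every semisimple group, every radius, every twistor parameter and every semisimple framing, and the positions of the singularities and the residue at infinity are explicit quadratic functions of the twistor parameter. We then return to the large radius limit, and show that the rotation maps themselves converge on the attracting sets of stable fixed points. For generic framings the limit carries the multiplicative Hitchin section onto the space of difference opers.
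\end{abstract}

\maketitle

\section{Introduction}
This paper is about a family of holomorphic symplectic spaces with two descriptions. In gauge theory it is the twistor family of a moduli space of periodic monopoles. In algebraic geometry it is the deformation of the multiplicative Hitchin system to a moduli space of difference connections. Elliott and Pestun \cite{EP} matched these descriptions at the central fiber, and asymptotically near it. We'll show that they agree exactly.

Let $G$ be a connected semisimple complex group; a central torus would carry no moduli. Fix a maximal compact subgroup $K$, a compatible maximal torus $T$, and a faithful representation $V$ in which $K$ is unitary. We write $\kappa$ for the Killing form, $\rho$ for the Weyl vector, $\mf t_\RR$ for the real span of the coweights, $x^*$ for the adjoint, and $\re x = (x+x^*)/2$.

\subsection{Periodic Monopoles}
Let $M = (\RR/\ell\ZZ) \times \CC$, where $\ell = 2\pi R$, with coordinates $(t,w)$ and the flat metric. Choose a set $D$ of distinct points $p_j = (t_j,w_j)$, $1 \le j \le k$, labelled by dominant coweights $\omega_j^\vee$ of $G$. Choose also $m, c \in \mf t$ and $a \in \mf t_\RR$. These define an abelian solution of the Bogomolny equation $F_\nabla = *\nabla\Phi$ for $w \neq 0$:
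\begin{equation} \label{model}
\nabla_t - i\Phi = \dd_t - m - \frac cw, \qquad \nabla_{\bar w} = \dd_{\bar w} - \frac{a}{2\bar w}.
\end{equation}
Let $\mon_G$ be the moduli space of irreducible $K$-monopoles with Dirac singularities of charge $\omega_j^\vee$ at $p_j$ which approach \eqref{model} at infinity (Definition \ref{monopole_def}). The asymptotic holonomy $g_\infty = e^{\ell m}$ can lie in any semisimple conjugacy class. Let $\mf l \subseteq \mf g$ be its centralizer, and let $\mf h \subseteq \mf l$ be the common centralizer of $g_\infty$, $c$ and $e^{2\pi i a}$.

Singular periodic monopoles were introduced by Cherkis and Kapustin \cite{CK}. Foscolo \cite{Foscolo} constructed the hyperk\"ahler metric for $K = \mathrm{SO}(3)$, and Cao \cite{Cao} has identified it with a Hitchin metric in four families of charge two.

\subsection{Difference Connections}
An $\eps$-connection is a $G$-bundle $P$ on the affine line with a meromorphic isomorphism $g(z) \colon P_z \to P_{z-\eps}$. For $\eps = 0$ it is a multiplicative Higgs bundle. We require singularities of type $\omega_j^\vee$ at points $z_j$, and the behaviour $g_\infty \exp(\gamma/z)$ at infinity. Heights $s_j \in \RR$ and a weight $\theta \in \mf t_\RR$ at infinity determine a stability condition. The moduli space $\epsconn_G^{\mathrm{st}}$ of stable objects carries a two-form $\Omega$ defined by residues. All of this is set up in Section \ref{conn_section}.

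\begin{theorem}[See Theorems \ref{symplectic_thm} and \ref{rotation_thm}] \label{main_thm}
For all choices of the data above, the $L^2$ metric makes $\mon_G$ a hyperk\"ahler orbifold which, if non-empty, has complex dimension $\sum_j \langle 2\rho, \omega_j^\vee\rangle - \dim \mf l - \dim \mf h$. Let $I_\zeta$ and $\varpi_\zeta$ be its complex structure and holomorphic symplectic form at a point $\zeta \in \CC$ of the twistor sphere. For every $R$ and every $\zeta$, holonomy defines an isomorphism of complex orbifolds
\[H_\zeta \colon (\mon_G, I_\zeta) \to \epsconn_G^{\mathrm{st}} \qquad \text{with} \qquad \varpi_\zeta = 2\pi H_\zeta^*\Omega,\]
where the parameters on the right are
\begin{equation} \label{dictionary}
\begin{aligned}
\eps &= 2\ell\zeta, &\qquad z_j &= w_j + 2\zeta t_j - \zeta^2 \bar w_j, &\qquad s_j &= t_j - \re(\bar\zeta w_j), \\
g_\infty &= e^{\ell m}, & \gamma &= \ell(c + 2\zeta a - \zeta^2 c^*), & \theta &= a - \re(\bar\zeta c).
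\end{aligned}
\end{equation}
Here the $t_j$ are lifted to $\RR$ and ordered so that $s_0 < s_1 \le \cdots \le s_k < s_0 + \ell$ for some $s_0$.
\end{theorem}

The one remaining complex structure is $I_\infty = -I_0$. Elliott and Pestun assume that $g_\infty$ is regular. They treat $\zeta = 0$ in \cite[Theorem 1.3]{EP}, and the limit $R \to \infty$ with $\eps$ fixed, in which $\zeta \to 0$, in \cite[Theorem 1.1]{EP}. Their twistor coordinate is twice ours. When $t_j = 0$ and $a = 0$, formula \eqref{dictionary} shows what the limit discards: the singularities and the residue are displaced by terms of order $R^{-2}$.

At the level of sets, monopoles over a compact curve times a circle were matched with multiplicative Higgs bundles by Charbonneau and Hurtubise \cite{CH} and by Smith \cite{Smith}. For unitary groups, the bijection underlying $H_\zeta$ is due to Mochizuki \cite{Mochizuki}, who allows more general growth at infinity. We use his coordinates and his notion of degree. Gallego \cite[Appendix A]{Gallego} discusses the picture for other groups. Theorem \ref{main_thm} extends the bijection to all $G$ and, more importantly, compares the complex and symplectic structures of the moduli spaces at every $\zeta$. It needs no symmetry breaking at infinity: $g_\infty = 1$ and $a = c = 0$ are allowed.

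\subsection{The Large Radius Limit and Opers}
With Theorem \ref{main_thm} in hand one can ask about the limit of the maps $H_\zeta H_0^{-1}$ themselves, which are not holomorphic in general. For ordinary Higgs bundles this is the conformal limit of Gaiotto \cite{Gaiotto}. It was computed on the Hitchin section in \cite{DFKMMN} and on Bia{\l}ynicki-Birula strata by Collier and Wentworth \cite{CW}, with extensions to parabolic Higgs bundles \cite{CFW} and quiver varieties \cite{CD}. We prove the multiplicative counterpart. The relevant action of $\CC^\times$ is by dilation of the $z$-line.

\begin{theorem}[See Theorem \ref{limit_thm} and Corollary \ref{oper_cor}] \label{intro_limit_thm}
Suppose that $g_\infty$ has centralizer $T$, and let $R \to \infty$ with $\eps$, $g_\infty$, $a$ and distinct ratios $t_j/\ell$ held fixed. On the attracting set of any stable $\CC^\times$-equivariant multiplicative Higgs bundle, $H_\zeta H_0^{-1}$ converges to a biholomorphism onto the corresponding attracting set of $\eps$-connections. If $G$ is simple and adjoint, $a = 0$ and $g_\infty$ is generic, then the multiplicative Hitchin section is such a set, and its image is the space of $\eps$-opers.
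\end{theorem}

Opers are defined in \cite{EP} by rotating the Hitchin section, and a comparison with difference operators is proposed there as a problem. Theorem \ref{intro_limit_thm} gives one.

\begin{remark}
We don't treat reducible monopoles, non-zero magnetic charge at infinity, or completeness of the metric. Theorem \ref{intro_limit_thm} makes no claim outside the attracting sets named in it.
\end{remark}

\subsection{Outline of the Paper}
Section \ref{conn_section} introduces the algebraic moduli spaces and Section \ref{monopole_section} the gauge theoretic ones. We match their points in Section \ref{KH_section}, and their complex and symplectic structures in Section \ref{comparison_section}. The large radius limit is the subject of Section \ref{limit_section}.

\section{Multiplicative Higgs Bundles and $\eps$-Connections} \label{conn_section}

\subsection{Local Conditions at Infinity}
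Fix $\eps \in \CC$, $g_\infty \in T$, $\gamma \in \mf t$ and $\theta \in \mf t_\RR$. Put $\tau(z) = z - \eps$ and $\gmod(z) = g_\infty\exp(\gamma/z)$. We measure $\End V$-valued functions near $z = \infty$ in the norm
\[|U|_\theta = \big|\,|z|^\theta U |z|^{-\theta}\big|.\]
The \emph{depth} of a meromorphic germ is the largest $\nu$ with $|U|_\theta = O(|z|^{-\nu})$. If $x_\beta \in \mf g$ has weight $\beta$, a root or zero, then $z^{-n}x_\beta$ has depth $n - \beta(\theta)$. The possible depths form a discrete set.

Let $\mc K$ be the group of $G$-valued germs of depth $\ge 0$, and let $\mc K_+$ be the normal (Moy--Prasad) subgroup where $U - 1$ has depth $>1$. Both are preserved by $\tau^*$, and $\mc K/\mc K_+$ is an affine algebraic group. It won't matter whether germs are convergent or formal. We'll use two elementary facts.
\begin{enumerate}
\item[(a)] Under $\res_\infty \kappa(\cdot,\cdot)\d z$, the annihilator of the $\mf g$-valued germs of depth $>1$ consists of the germs of depth $\ge 0$.
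\item[(b)] Suppose $g - g_\infty$ has positive depth, and $u$ has depth $\nu > 0$. Then $\exp(-\tau^*u)\, g \exp(u)$ equals $g\exp(u - \Ad_{g_\infty}^{-1}u)$ up to terms of depth $>\nu$. In this way one can remove any term of depth $\nu$ in a root space outside $\mf l$.
\end{enumerate}

\begin{definition}
Fix $z_1, \ldots, z_k \in \CC$, not necessarily distinct. An \emph{$\eps$-connection} consists of:
\begin{enumerate}
\item algebraic $G$-bundles $P_0, \ldots, P_k$ on $\mathbb A^1$, with $P_k = \tau^*P_0$;
\item isomorphisms $g_j \colon P_{j-1} \to P_j$ away from $z_j$, equal to $(z-z_j)^{-\omega_j^\vee}$ in suitable frames at $z_j$;
\item a $\mc K$-orbit of meromorphic frames of $P_0$ at infinity, containing a frame in which $g = g_k\cdots g_1$ belongs to $\gmod\mc K_+$. We call such a frame \emph{adapted}.
\end{enumerate}
Write $\epsconn_G$ for the stack of $\eps$-connections.
\end{definition}

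We use the $g_j$ to identify all the $P_j$ generically. Consider a reduction of $P_0$ to a proper parabolic subgroup $Q$ which is preserved by $g$, and a line in a representation of $G$ on which $Q$ acts by a non-trivial character. Together they define line bundles $L_j$ inside the vector bundles associated to $P_j$. Let $f_j$ be a generator of $L_j$ over $\mathbb A^1$, written in an adapted frame, and define $\deg L_j \in \RR$ by $\big||z|^\theta f_j\big| \asymp |z|^{-\deg L_j}$.

\begin{definition}
Given heights $s_0 < s_1 \le \cdots \le s_k < s_{k+1} = s_0 + \ell$, an $\eps$-connection is \emph{stable} if
\[\deg L := \sum_{j=0}^k (s_{j+1}-s_j)\deg L_j < 0\]
for every such reduction and line.
\end{definition}

For regular framings we recover the reduced moduli spaces of \cite{EP}, with the factorization of $g$ as extra data only when singularities coincide.

\begin{lemma} \label{regular_lemma}
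If $g_\infty$ has centralizer $T$ then the stack $\epsconn_G$ is independent of $\theta$. It is the quotient by $T$ of the stack of $\eps$-connections on $\mathbb{CP}^1$, framed at infinity, with $g = g_\infty(1 + g^{(1)}/z + \cdots)$ and with $\gamma$ as the $\mf t$-component of $g^{(1)}$.
\end{lemma}

\begin{proof}
By (b) there is a formal adapted frame in which $g \in \gmod\exp(z^{-2}\mf t[[z^{-1}]])$. Suppose $U \in \mc K$ relates two such frames, so that $\tau^*U \cdot g' = gU$. The leading terms of the matrix entries show that $U$ commutes with $g_\infty$, so $U \in T[[z^{-1}]]$. The structure at infinity is therefore a $T[[z^{-1}]]$-orbit of such frames, and this doesn't involve $\theta$. For the second statement take $\theta = 0$ and use (b) with $\nu = 1$.
\end{proof}

\subsection{Deformations of $\eps$-Connections}
In this section $\mf h$ denotes the span of the $x_\beta \in \mf l$ with $\beta(\theta) \in \ZZ$ and $\beta(\gamma) = \eps\beta(\theta)$. Under \eqref{dictionary} this agrees with the earlier definition, because $(t,w) \mapsto (t - \re(\bar\zeta w), w + 2\zeta t - \zeta^2\bar w)$ is a linear isomorphism taking $(n,0)$ to $(n,2\zeta n)$.

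\begin{prop} \label{smooth_prop}
The stack $\epsconn_G$ is algebraic. Near an object without infinitesimal automorphisms it is a smooth orbifold of dimension $\mathsf d = \sum_j \langle 2\rho,\omega_j^\vee\rangle - \dim\mf l - \dim\mf h$.
\end{prop}

\begin{proof}
Let $\mc B$ be the stack of bundles on $\mathbb A^1$ with a $\mc K_+$-orbit of frames at infinity. It is smooth and locally of finite type \cite{Heinloth}. By Serre duality and (a), its cotangent vectors at $P$ are the sections of $\mf g_P$ over $\mathbb A^1$ of depth $\ge 0$. Let $\mc H$ be the stack of chains $(P_j,g_j)$, without the condition $P_k = \tau^*P_0$, and with such an orbit $U$ on $P_0$. It is smooth over $\mc B$ of relative dimension $\sum \langle 2\rho,\omega_j^\vee\rangle$. There are two maps $\mc H \to \mc B$, given by $(P_k, gU)$ and $(\tau^*P_0, \tau^*U\cdot\gmod)$. Our stack is the quotient of their equalizer by
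\[S = \{U \in \mc K/\mc K_+ : (\tau^*U)^{-1}\gmod U = \gmod\}.\]

Suppose the two pullbacks of a covector $u$ agree. Varying only the frame shows that $u$ is invariant under $g$. Now take a point $z'$ and a local section $X$ of $\mf g_{P_j}$ at $z'$, and move the lattices $P_{j+1}, \ldots, P_k$ at $z'$ by $X$. This gives $\res_{z'}\kappa(u,X)\d z = 0$, so $u$ is regular on every $P_j$. Hence $u$ is an infinitesimal automorphism, and vanishes. The equalizer is thus transverse, of dimension $\sum\langle 2\rho,\omega_j^\vee\rangle$.

Finally, $\mathrm{Lie}\, S$ is the kernel of $\Ad_{\gmod} - \tau^*$ on the terms of depth in $[0,1]$. This operator is invertible outside $\mf l$, and on $\mf l$ it sends $z^{-n}x_\beta$ to $(\beta(\gamma) - n\eps)z^{-n-1}x_\beta$. The terms of depth in $(0,1]$ contribute $\dim \mf l$ to the kernel and those of depth $0$ contribute $\dim\mf h$.
\end{proof}

\subsection{The Residue Pairing}
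Let $X$ be a first order deformation. Trivialize the deformation of each $P_j$ over $\mathbb A^1$, compatibly with $P_k = \tau^*P_0$, and choose a deformation of an adapted frame $U_0$. Put
\[U_j = g_j\cdots g_1U_0, \qquad Y_j = \dot U_jU_j^{-1}, \qquad \xi_j = \dot g_jg_j^{-1} = Y_j - Y_{j-1}.\]
Since the frame stays adapted, $\tau^*Y_0 - Y_k$ has depth $>1$. Since the type of $g_j$ is fixed, near $z_j$ we can write $\dot g_j = X_j^Lg_j + g_jX_j^R$ with $X_j^L$ and $X_j^R$ regular. Define
\begin{equation} \label{Omega}
\Omega(X,X') = \sum_{j=1}^k \res_{z_j}\kappa(X_j^L,\xi_j')\,\d z + \res_\infty\Big(\sum_{j=1}^k\kappa(Y_j,\xi_j') + \kappa(\tau^*Y_0 - Y_k, Y_k')\Big)\d z.
\end{equation}
Residue formulas for the symplectic forms of spin chains go back to Krichever and Phong \cite{KP}; see also \cite{HM}.

The choice of $X_j^L$ doesn't matter, since two choices differ by a section regular on both $P_{j-1}$ and $P_j$. A change of adapted frame by $\mc K_+$ adds a single term $v$ of depth $>1$ to all the $Y_j$. As $\res_\infty$ is translation invariant, this changes \eqref{Omega} by the residue of $\kappa(\tau^*v, Y_k' - \tau^*Y_0')$, which is zero by (a). The second argument is treated similarly. Theorem \ref{symplectic_thm} will show that the remaining choices don't matter either, and that modifications at distinct points may be merged into one step.

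\begin{remark}
In the setting of Lemma \ref{regular_lemma}, suppose the $z_j$ are distinct and $P_0$ is trivial on $\mathbb{CP}^1$. Merge all the steps. Then $\xi$, $Y_0$ and $Y_1$ can be taken to be $O(1/z)$, so the residue at infinity vanishes and
\[\Omega(X,X') = \sum_j \res_{z_j}\kappa(X_j^L, \Ad_g X_j'^R)\,\d z.\]
This is the Sklyanin form on the leaves of the rational Poisson Lie group, as written in \cite[Section 4.4]{EP}. On this locus, therefore, $\Omega$ is the reduced Sklyanin form for every $\eps$.
\end{remark}

\section{Periodic Monopoles} \label{monopole_section}

\subsection{Monopole Definitions}
We regard a pair $\DD = (\nabla,\Phi)$ on $M^\circ = M \setminus D$ as a translation invariant connection on $M^\circ \times \RR$. A section is \emph{parallel} if $\DD$ annihilates it, and $\DD$ is \emph{irreducible} if the adjoint bundle has no non-zero parallel section. Write $\Delta_\DD = \DD^*\DD$, and $\Delta$ for the non-negative scalar Laplacian. Put $r = |w|$, and let $r_j$ be the distance to $p_j$.

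Near $p_j$ we use Kronheimer's lift along the Hopf map \cite{Kronheimer, CH}. It turns pairs into circle invariant connections on a punctured ball in $\RR^4$, and monopoles into instantons. It respects the complex structures and, up to a constant, the $L^2$ pairing on variations, and it multiplies Laplacians and moment maps by a constant times $r_j$. A pair has a \emph{Dirac singularity of charge $\omega_j^\vee$} if its lift extends smoothly over the origin, with the circle acting on the central fiber through $\omega_j^\vee$. Its curvature is then $O(r_j^{-2})$.

On the end $r \ge r_0$, let $\DD_0$ be the model \eqref{model}. Around a point at radius $r$, take the ball of radius $r/2$ in the universal cover $\RR^4$ of $M \times \RR$, and rescale it to unit size. A non-periodic unitary gauge transformation removes $m$, and after that $\DD_0$ is bounded with all its derivatives, uniformly in $r$. Let $C^j_\nu$ be the space of sections whose $C^{j,1/2}$ norms on these balls, in these gauges, are $O(r^{-\nu})$. Then $\DD_0$ maps $C^{j+1}_\nu$ to $C^j_{\nu+1}$, weights add under products, and the Schauder estimates hold in these spaces.

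\begin{definition} \label{monopole_def}
A smooth pair is \emph{admissible} if it has Dirac singularities of charge $\omega_j^\vee$ at the $p_j$, and if $\DD - \DD_0 \in C^1_{1+\delta}$ in some trivialization over the end, for some $\delta > 0$. We call $\delta$ a \emph{rate} for $\DD$. A \emph{monopole} is an admissible solution of the Bogomolny equation.
\end{definition}

\subsection{The Laplacian}

\begin{lemma} \label{decay_lemma}
There is $\nu_0 \in (0,1)$ with the following property. Let $0 < \nu < \nu_0$, and let $u$ be a bounded section of $\End V$ on the end with $\Delta_{\DD_0}u \in C^0_{2+\nu}$. Then $u - u_\infty \in C^2_\nu$ for a parallel section $u_\infty$. On a smaller end its norm is bounded by a constant times $\sup|u| + \|\Delta_{\DD_0}u\|$.
\end{lemma}

\begin{proof}
Write $r^2\Delta_{\DD_0} = -(r\dd_r)^2 + \mc L_r$, with $\mc L_r$ acting on the torus of radius $r$. On the weight space $\beta$ and the Fourier mode $e^{2\pi int/\ell}$ we have
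\[\mc L_r = -(\dd_{\arg w} + i\beta(a))^2 + \big|w(2\pi in/\ell - \beta(m)) - \beta(c)\big|^2.\]
So for large $r$ the kernel of $\mc L_r$ consists of the parallel sections, and $\mc L_r \ge \nu_0^2$ on its orthogonal complement, for some $\nu_0$. The component of $u$ in the kernel is bounded and satisfies $(r\dd_r)^2u = O(r^{-\nu})$, so it converges at that rate. The $L^2$ mean $v(r)$ of the other component is bounded and satisfies $(r\dd_r)^2v \ge \nu_0^2v - Cr^{-\nu}$ weakly, so $v = O(r^{-\nu})$ by the maximum principle. Interior estimates on the rescaled balls finish the proof.
\end{proof}

Bounded subharmonic functions obey the maximum principle on the end and on punctured balls, by comparison with $\log r$ and $1/r_j$. In particular they are constant when defined on all of $M^\circ$. Fix an exhaustion of $M^\circ$ by compact domains $M_1 \subset M_2 \subset \cdots$, with $M_1$ large.

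\begin{lemma} \label{sup_lemma}
Let $\varphi$ be a continuous function on $M^\circ$ which is $O(r^{-2-\delta})$ on the end and $O(1/r_j)$ near $p_j$. Every bounded continuous $v \ge 0$ with $\Delta v \le \varphi$ weakly satisfies $\sup v \le C(1 + \int_{M_1}v)$, where $C$ depends only on $\varphi$.
\end{lemma}

\begin{proof}
The function $v + Cr^{-\delta}$ is subharmonic on the end, and $v + Cr_j$ is subharmonic near $p_j$. So $v$ is controlled by its values on a compact set, where the mean value inequality applies.
\end{proof}

Fix an irreducible monopole of rate $\delta < \nu_0$. Let $\mc E^0$, $\mc E^1$ and $\mc E^2$ be the spaces of infinitesimal gauge transformations, of variations of $\DD$, and of values of a moment map. We require these to be of class $C^{2,1/2}$, $C^{1,1/2}$ and $C^{0,1/2}$ respectively, on $M^\circ$ and on the lifted balls. On the end, an element of $\mc E^0$ is a parallel section of the model plus an element of $C^2_\delta$, while $\mc E^1$ and $\mc E^2$ are given by $C^1_{1+\delta}$ and $C^0_{2+\delta}$. Elements of $\mc E^1$ are square integrable, and integration by parts between $\mc E^0$ and $\mc E^1$ has no boundary term.

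\begin{prop} \label{laplace_prop}
The operator $\Delta_\DD \colon \mc E^0 \to \mc E^2$ is an isomorphism.
\end{prop}

\begin{proof}
If $u$ is bounded and $\Delta_\DD u = 0$ then $\Delta|u|^2 = -2|\DD u|^2$, so $u$ is parallel, hence zero. Given $f \in \mc E^2$, solve $\Delta_\DD u_n = f$ on $M_n$ with zero boundary values. Extended by zero, $|u_n|$ satisfies $\Delta|u_n| \le |f|$. If $\sup|u_n|$ were unbounded, then by Lemma \ref{sup_lemma} a subsequence of $u_n/\sup|u_n|$ would converge to a non-zero bounded element of the kernel. So a subsequence of $u_n$ converges to a bounded solution $u$. Its singularities on the lifted balls are removable. On the end $u \in C^2_0$ by the Schauder estimates, so $\Delta_{\DD_0}u \in C^0_{2+\delta}$, and Lemma \ref{decay_lemma} gives $u \in \mc E^0$.
\end{proof}

\subsection{Hyperk\"ahler Structures} \label{HK_section}
For $\zeta \in \CC$ put $N = 1 + |\zeta|^2$ and
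\[D_1 = 2\nabla_{\bar w} + \zeta(\nabla_t + i\Phi), \qquad D_2 = \nabla_t - i\Phi - 2\zeta\nabla_w, \qquad \mu = [D_1,D_1^*] + [D_2,D_2^*].\]
For any one value of $\zeta$, the Bogomolny equation says that $[D_1,D_2] = 0$ and $\mu = 0$. It implies $D_1^*D_1 + D_2^*D_2 = N\Delta_\DD$. A variation of $\DD$ is the same thing as a variation $(\alpha_1,\alpha_2)$ of $(D_1,D_2)$. The complex structure $I_\zeta$ multiplies $(\alpha_1,\alpha_2)$ by $i$, and its holomorphic symplectic form, normalized to be quadratic in $\zeta$, is
\[\varpi_\zeta(\alpha,\alpha') = \int_M\big(\kappa(\alpha_1,\alpha_2') - \kappa(\alpha_2,\alpha_1')\big)\dvol.\]

The usual construction of the moduli space \cite[Section 4.2]{DK} now goes through for monopoles of rate $\delta$. An isomorphism $f$ between two of them satisfies $\DD_0f = f(\DD - \DD_0) - (\DD' - \DD_0)f$ on the end. By Lemma \ref{decay_lemma} it is asymptotic to an automorphism of the model, so it identifies the spaces $\mc E^i$. The same equation and the estimate in that lemma show that the gauge group, a Banach Lie group with Lie algebra $\mc E^0$, acts properly. Let $\mathsf D \colon \mc E^1 \to \mc E^2 \otimes \RR^4$ be the linearized equation together with the Coulomb gauge condition. Then $\mathsf D\mathsf D^* = \Delta_\DD \otimes 1$. By Proposition \ref{laplace_prop} and the implicit function theorem, the nearby solutions in Coulomb gauge form a Banach manifold $\mc S$, the \emph{slice}, with tangent space $\ker\mathsf D$. The slices, with their finite stabilizers, are orbifold charts.

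The space $\ker\mathsf D$ is preserved by every $I_\zeta$, and the three constant K\"ahler forms on $\mc E^1$ descend to closed forms. We'll see in Theorem \ref{rotation_thm} that $\mc S$ is finite-dimensional. The $L^2$ metric is then hyperk\"ahler by \cite[Lemma 6.8]{Hitchin}.

\section{Periodic Monopoles and $\eps$-Connections} \label{KH_section}

\subsection{The Holonomy Map}
From now on the parameters are related by \eqref{dictionary}, and we translate $t$ so that $s_0 = 0$. Following \cite{Mochizuki}, introduce the coordinates
\[s = t - \re(\bar\zeta w), \qquad z = w + 2\zeta t - \zeta^2\bar w = Nw + 2\zeta s.\]
Then $M$ is the quotient of $\RR_s \times \CC_z$ by $(s,z) \sim (s+\ell, z+\eps)$. The operators $D_{\bar z} = D_1/2N$ and $D_s = (D_2 - \bar\zeta D_1)/N$ lift $\dd_{\bar z}$ and $\dd_s$. Write $\dbar = D_s\d s + D_{\bar z}\d\bar z$, and call a section \emph{holomorphic} if $\dbar$ annihilates it. If $\alpha$ denotes the variation of $\dbar$, and $\dd_t$ is still taken at fixed $w$, the chain rule gives
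\begin{equation} \label{coordinate_identities}
\varpi_\zeta(\alpha,\alpha') = i\int_M\kappa(\alpha\wedge\alpha')\wedge\d z, \qquad -\Delta = 4N^2\dd_z\dd_{\bar z} + N\dd_t\dd_s.
\end{equation}
On the end we use the frame $\mathbf e = |w|^{a - \zeta c^*}\exp\frac12(\bar\zeta wm - \zeta\bar wm^*)$. In this frame the norm on endomorphisms is comparable to $|\cdot|_\theta$, and substitution in \eqref{model} shows that the model becomes
\begin{equation} \label{rotated_model}
D_{\bar z} = \dd_{\bar z}, \qquad D_s = \dd_s - m - \frac{c + 2\zeta a - \zeta^2c^*}{z - 2\zeta s}.
\end{equation}
Its parallel transport from $s = 0$ to $s = \ell$ lies in $\gmod\mc K_+$. This is the origin of \eqref{dictionary}.

Let $\DD$ be an admissible pair with $\dbar^2 = 0$. Transport along $D_s$ identifies the holomorphic bundles on the slices $s_j < s < s_{j+1}$ with a single bundle $P_j$ on $\CC$. We have $P_k = \tau^*P_0$, and transport past $p_j$ defines $g_j$. Points of equal height have different values of $z$, so for this purpose we can separate their heights by a compactly supported diffeomorphism preserving $z$.

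On the lifted ball at $p_j$ there are complex coordinates with $z - z_j = u_1u_2$, of weights $(1,-1)$ for the circle. The lifted holomorphic bundle is equivariantly trivial near the origin. Its invariant frames $u_2^{-\omega_j^\vee}$ and $u_1^{\omega_j^\vee}$ descend to frames of $P_{j-1}$ and $P_j$ in which $g_j = (z-z_j)^{-\omega_j^\vee}$. Conversely, such frames determine an extension of the lift.

Call a holomorphic frame $U$ of $P_0$ near infinity \emph{moderate} if $U|z|^{-\theta}$ is bounded with respect to the $K$-structure. Two moderate frames differ by an element of $\mc K$.

\begin{lemma} \label{adapted_lemma}
There is a moderate frame in which $g \in \gmod\mc K_+$.
\end{lemma}

\begin{proof}
The components of $\DD - \DD_0$ outside $\mf l$ are $O(r^{-2-\delta})$, because on those root spaces $\dd_t - m - c/w$ has a uniformly bounded inverse on the circles of constant $w$. On the slice $s = 0$, write $D_{\bar z} = \dd_{\bar z} + \mathsf A$ in the frame $\mathbf e$. All the estimates that follow are in $|\cdot|_\theta$.

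For $\nu \notin \ZZ$, the operator $\dd_{\bar z}$ has a right inverse from functions of size $|z|^{-1-\nu}$ to functions of size $|z|^{-\nu}$ on $|z| \ge r_0$, bounded independently of $r_0$. To see this, multiply by a power of $z$ to arrange $0 < \nu < 1$, and use the Cauchy transform. Shrink $\delta$ to avoid integer weights. For large $r_0$ the contraction principle gives an $\mf l$-valued $x_1 = O(r^{-\delta})$ such that $\exp(x_1)$ trivializes the $\mf l$-component of $\mathsf A$. What remains is $O(r^{-2-\delta})$, and is trivialized by $\exp(x_2)$ with $x_2 = O(r^{-1-\delta})$. The frame $\mathbf e\exp(x_1)\exp(x_2)$ is holomorphic and moderate.

In the frame $\mathbf e$ the holonomy is $\gmod(1 + O(r^{-1-\delta}))$. Now $x_1$ commutes with $g_\infty$. A bound on $x_1$ and $\dd_{\bar z}x_1$ gives interior H\"older bounds of every exponent less than one, so on rescaled discs we find $x_1(z-\eps) - x_1(z) = O(r^{-1-\delta/2})$. In the new frame, therefore, $g = \gmod(1 + O(r^{-1-\delta/2}))$. Being holomorphic, it lies in $\gmod\mc K_+$.
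\end{proof}

This frame extends the $P_j$ over $\mathbb{CP}^1$, and so makes the whole chain algebraic. We denote the resulting $\eps$-connection by $H_\zeta(\DD)$.

\subsection{Approximate Solutions}
Fix $\delta < \nu_0$ such that no depth lies in $(1,1+\delta)$.

\begin{lemma} \label{approx_lemma}
Let $j \ge 1$. Every $\eps$-connection is $H_\zeta(\DD)$ for an admissible pair with $\dbar^2 = 0$, with $\mu = 0$ near $D$, and with $\DD - \DD_0 \in C^j_{1+\delta}$. On the end, $\dbar$ differs from \eqref{rotated_model} by a term $-\mathsf B\,\d s$ holomorphic in $z$. For a holomorphic family, locally on the base, these pairs can be chosen on a fixed bundle so that $\dbar$ is holomorphic in the parameter and independent of it near $D$.
\end{lemma}

\begin{proof}
Start from an adapted frame and $\mathsf B = 0$, and let $\Pi \in \gmod\mc K_+$ be the holonomy of the current operator. Suppose the leading term $x(z)$ of $\log(\Pi^{-1}g)$ has depth $\nu > 1$. By (b), a change of frame in $\mc K_+$ makes $x$ take values in $\mf l$. Then $\ell^{-1}\Ad(e^{sm})\,x(z - 2\zeta s)$ is well defined on $M$, and adding it to $\mathsf B$ increases the depth of $\log(\Pi^{-1}g)$. In the unitary frame this term is a linear combination of the sections
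\[e^{t\beta(m)}\,|w|^{\beta(a - \zeta c^*)}\,w^{-n}x_\beta, \qquad n - \beta(\theta) = \nu,\]
so it belongs to $C^j_\nu$. Continue until the depth exceeds $j+3$. Absorb the remaining error into $\mathsf B$ using a cutoff function of $s \in (0,\ell)$. Derivatives of this last term gain no decay, but it is small enough to lie in $C^j_{1+\delta}$ regardless.

Gluing the $P_j$ along the $g_j$ gives a bundle on $M^\circ$ with an integrable $\dbar$. We have identified it over the end with the operator just constructed, and we take the $K$-structure of the model there. Near $p_j$ we take the flat $K$-structure of the trivialized lift. Since $G/K$ is contractible these extend over $M^\circ$, and a $K$-structure together with $\dbar$ determines $\DD$.

In a family, each of these steps is holomorphic in the parameter. We obtain identifications with the central bundle over the end and near $D$, and local holomorphic frames give identifications over a finite cover of the rest. On overlaps they differ by maps $\exp(x)$ with $x$ small. Replacing $\exp(x)$ by $\exp(\chi x)$, for cutoff functions $\chi$, patches them holomorphically in the parameter.
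\end{proof}

\subsection{Stability Conditions}
Let $\DD$ be admissible with $\dbar^2 = 0$. Let $L$ be a holomorphic line subbundle, over $M^\circ$, of an associated vector bundle, with orthogonal projection $\pi_L$. Write $|\dbar\pi_L|^2 = |D_1\pi_L|^2 + |D_2\pi_L|^2$.

\begin{lemma} \label{degree_lemma}
The line bundles $L_j$ are algebraic subbundles if and only if $\dbar\pi_L \in L^2$, and in that case
\[4\pi N\deg L = \int_M\big(\tr(\pi_L\mu) - |\dbar\pi_L|^2\big)\dvol.\]
\end{lemma}

\begin{proof}
Put $\psi = \log|f|^2$, where $f$ is a local holomorphic generator of $L$. The curvature formula for a subbundle gives
\[N\Delta\psi = \tr(\pi_L\mu) - |\dbar\pi_L|^2, \qquad -4N^2\dd_z\dd_{\bar z}\psi = \tr(\pi_L[D_1,D_1^*]) - |D_1\pi_L|^2.\]
Both $\mu$ and $[D_1,D_1^*]$ vanish for the model. They are therefore $O(r^{-2-\delta})$ and $O(r_j^{-2})$, hence integrable. The function $\dd_s\psi$ is globally defined on $M^\circ$, so $\dd_t\dd_s\psi$ has integral zero on every circle of constant $w$ missing $D$. By \eqref{coordinate_identities} and Tonelli's theorem, $\Delta\psi$ and $-4N^2\dd_z\dd_{\bar z}\psi$ have the same integral in $[-\infty,\infty)$.

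On a slice of constant $s$, choose $f$ to be a global generator, and let $\bar\psi$ be the mean of $\psi$ over circles. Jensen's formula gives $\int_\CC\dd_z\dd_{\bar z}\psi = \frac\pi2\lim\bar\psi/\log|z|$. The metric is polynomially comparable to a constant one in an algebraic trivialization. So if this limit is finite, the entire curve $[f]$ has Nevanlinna characteristic $O(\log|z|)$, and is rational. Conversely, if it is rational then the integral is $-\pi\deg L_j$. Rationality on one slice implies it on all slices. Since $\dvol$ is $N^{-2}$ times Lebesgue measure in $(s,z)$, both statements follow.
\end{proof}

\subsection{Existence of Monopoles}

\begin{theorem} \label{KH_thm}
The map $H_\zeta$ is an equivalence from the groupoid of irreducible monopoles to the groupoid of stable $\eps$-connections. The latter have no infinitesimal automorphisms, and every irreducible monopole has rate $\delta$.
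\end{theorem}

\begin{proof}
\emph{Step 1: stability and uniqueness.} For a monopole, Lemma \ref{degree_lemma} gives $\deg L \le 0$, with equality only if $\pi_L$ is parallel. In that case the component of $\pi_L$ along $\mf g$ is parallel, and it is non-zero because the character is non-trivial. Conversely, a non-zero parallel section of the adjoint bundle defines a parallel parabolic reduction, which is algebraic of degree zero by the same lemma. So a monopole is irreducible exactly when its image is stable.

An isomorphism between the images of two irreducible monopoles gives a holomorphic isomorphism $f$ over $M^\circ$. It is bounded near $D$ by Hartogs' theorem on the lifts, and on the end by the definition of $\mc K$. As $\Delta_\DD f = 0$, it is parallel. Then $\log(f^*f)$ is a parallel section of the adjoint bundle, so $f$ is unitary. The same argument excludes infinitesimal automorphisms.

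\emph{Step 2: a bounded solution.} This step follows the method of Simpson \cite{Simpson}, as adapted to infinite volume by Mochizuki \cite{MochizukiKH}. Given a stable object, take $\DD$ from Lemma \ref{approx_lemma} with $j$ large. The equation $\mu = 0$ is the Hermitian Yang--Mills equation on the flat K\"ahler surface $M^\circ \times S^1$. By Donaldson's theorem \cite{Donaldson}, it has a unique solution with any given boundary metric on a compact K\"ahler manifold with boundary. Let $h_n = e^{x_n}$ be the solution over $M_n$, relative to the given metric, with $x_n = 0$ on the boundary. It is circle invariant by uniqueness. It is the limit of a heat flow tangent to the totally geodesic submanifold $G/K$, so $x_n$ is $\mf g$-valued. We have $\Delta\log\tr h_n \le C|\mu|$ by \cite[Lemma 3.1]{Simpson}, and pairing the equation with $x_n$ gives
\begin{equation} \label{energy}
\int_{M_n}\Big(\tr(\mu x_n) + \Big\langle\frac{e^{\ad x_n}-1}{\ad x_n}\dbar x_n, \dbar x_n\Big\rangle\Big)\dvol = 0.
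\end{equation}

Suppose $l_n = \sup|x_n|$ tends to infinity along a subsequence. By \eqref{energy}, $x_n/l_n$ subconverges weakly in $W^{1,2}_{\mathrm{loc}}$ to a bounded section $x$. This is non-zero by Lemma \ref{sup_lemma} applied to $\log(\tr h_n/\dim V)$. As $l \to \infty$ the function $(e^{ly}-1)/y$ increases to $-1/y$ for $y < 0$, and to $+\infty$ otherwise. So
\[\int_M\big(\tr(\mu x) + \langle\Psi(\ad x)\dbar x,\dbar x\rangle\big)\dvol \le 0\]
for every smooth positive $\Psi$ with $\Psi(y) < -1/y$ for $y < 0$. This is the inequality of \cite[Lemma 5.4]{Simpson}. As in Lemmas 5.5--5.7 there, it implies that $x$ has constant eigenvalues $\lambda_1 < \cdots < \lambda_p$ in $V$, that the projections $\pi_i$ onto the sum of the first $i$ eigenspaces are weakly holomorphic, and that
\[\sum_{i<p}(\lambda_{i+1}-\lambda_i)\int_M\big(\tr(\pi_i\mu) - |\dbar\pi_i|^2\big)\dvol \ge 0.\]
By \cite{UY} the $\pi_i$ define subbundles away from a discrete set in $M^\circ \times S^1$, and this set is empty by circle invariance. So $x$ is smooth and lies in a single conjugacy class, and it defines a holomorphic reduction to a proper parabolic subgroup. Apply Lemma \ref{degree_lemma} to the determinants of the subbundles. The reduction is algebraic, and one of the degrees is non-negative. This contradicts stability.

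So the $x_n$ are uniformly bounded. For Hermitian Yang--Mills metrics a $C^0$ bound implies interior bounds on the derivatives (\cite[Proposition 1]{BS}, \cite[Theorem C.1]{JW}). We obtain a solution $h$ on $M^\circ$ with $h^{\pm1}$ bounded and, by \eqref{energy}, $\DD h \in L^2$. On a lifted ball, let $h'$ be the smooth solution with the same boundary values as $h$. Then $\tr(h^{-1}h' + h'^{-1}h - 2)$ is bounded and subharmonic off the origin and vanishes on the boundary. So $h = h'$ is smooth there.

\emph{Step 3: decay.} The interior estimates on the rescaled balls give $h \in C^2_0$. The equation then takes the form
\begin{equation} \label{bootstrap}
\Delta_{\DD_0}h - Q_h(\DD_0h,\DD_0h) \in C^0_{2+\delta},
\end{equation}
where $Q_h$ is bilinear and depends smoothly on $h$. We first obtain some power decay, by a hole-filling argument.

Put $E(\varrho) = \int_{r\ge\varrho}|\DD_0h|^2$. Let $\bar h$ be the orthogonal projection of $h$ onto the parallel sections in $L^2(\{\varrho \le r \le 2\varrho\})$. These sections form a unital $*$-subalgebra, so $\bar h$ is positive and obeys the same bounds as $h$. The function $v = \tr(\bar h^{-1}h + h^{-1}\bar h - 2)$ is comparable to $|h - \bar h|^2$. The spectral gap in Lemma \ref{decay_lemma} gives a Poincar\'e inequality, by which the mean of $v$ over this annulus is at most $C(E(\varrho) - E(2\varrho))$.

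The metric $\bar h$ solves the equation up to $O(r^{-2-\delta})$, so \cite[Lemma 3.1]{Simpson} gives
\[\Delta v \le -C^{-1}|\DD_0h|^2 + Cr^{-2-\delta},\]
with constants independent of $\varrho$. Let $\bar v(r)$ be the mean of $v$ over the torus of radius $r$. Then $\bar v + Cr^{-\delta}$ is non-negative, bounded and convex in $\log r$. Integrating twice from infinity, we get
\[\bar v(r) + Cr^{-\delta} \ge C^{-1}\int_r^\infty E(r')\frac{\d r'}{r'}.\]
Averaging over the annulus yields $E(2\varrho) \le C(E(\varrho) - E(2\varrho)) + C\varrho^{-\delta}$. Hence $E$ decays like a power of $\varrho$, and by interpolation $\DD_0h \in C^0_{1+\nu}$ for some $\nu > 0$.

Now \eqref{bootstrap} and Lemma \ref{decay_lemma} replace $\nu$ by $\min(2\nu,\delta)$. After finitely many steps we have $h - h_\infty \in C^2_\delta$ with $h_\infty$ parallel. So $h^{1/2}\,\dbar\,h^{-1/2}$ defines a monopole of rate $\delta$ with the required image. By Step 1, every irreducible monopole is isomorphic to one of these.
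\end{proof}

\section{Comparison of Symplectic Structures and Twistor Rotation} \label{comparison_section}
Let $\mc U$ be an orbifold chart of $\epsconn_G$ centered at a stable object, and let $\mc S$ be the slice at the corresponding monopole. Lemma \ref{approx_lemma} gives a holomorphic family $\dbar_y$ for $y \in \mc U$. For a tangent vector $X$ at the center, let $\alpha$ be the derivative of $\dbar_y$ along $X$. We use the bounded transformation $h^{1/2}$ to identify the central member with the monopole.

\begin{prop} \label{family_prop}
After shrinking $\mc U$, all its points are stable and $H_\zeta^{-1}$ lifts to a smooth map $F \colon \mc U \to \mc S$ whose derivative is complex linear for $I_\zeta$. At the center, $\d F(X) = \alpha + \dbar u$ for some $u \in \mc E^0\otimes\CC$.
\end{prop}

\begin{proof}
Consider the smooth map $(y,u) \mapsto \mu(e^u\dbar_ye^{-u})$ from $\mc U \times i\mc E^0$ to $i\mc E^2$. At the center its derivative in $u$ is a non-zero multiple of $\Delta_\DD$. By Proposition \ref{laplace_prop} we can solve for $u$ smoothly in $y$, and then put the result in Coulomb gauge. This defines $F$. The gauge transformations used are bounded, so $H_\zeta(F(y)) \cong y$, and irreducibility is an open condition.

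The formula for $\d F$ is immediate. Since $\dbar u$ is orthogonal to $\ker\mathsf D$, it says that $\d F(X)$ is the orthogonal projection of $\alpha$ to $\ker\mathsf D$. This is complex linear in $X$. Any point of $\mc U$ can be taken as the center.
\end{proof}

The next calculation extends the use of Stokes' theorem in \cite[Section 7]{EP} to arbitrary bundles and arbitrary $\zeta$.

\begin{theorem} \label{symplectic_thm}
We have $F^*\varpi_\zeta = 2\pi\Omega$, and $F$ is an immersion.
\end{theorem}

\begin{proof}
Exact terms don't contribute to $\varpi_\zeta$. By \eqref{coordinate_identities}, we must show that
\[\int_M\kappa(\alpha'\wedge\alpha)\wedge\d z = 2\pi i\,\Omega(X,X').\]
The integral is unchanged by a compactly supported diffeomorphism preserving $z$. So we can arrange that each step of the chain has its own height, whether or not steps have been merged.

The trivialization of the deformation of $P_j$ gives a potential $b_j$ with $\alpha = \dbar b_j$ on the slab $s_j < s < s_{j+1}$, and we have $b_j - b_{j-1} = \xi_j$. Near $p_j$ the form $\alpha$ vanishes. There $b_j$ and $b_{j-1}$ are holomorphic, and we may take $X_j^L = b_j$. On the end $\alpha = \alpha_s\d s$, and in a frame parallel along $D_s$,
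\[b_j = Y_j + \Lambda(s), \qquad \Lambda(s) = \int_0^s\alpha_s\,\d s = O(r^{-1-\delta}), \qquad \Lambda(\ell) = \tau^*Y_0 - Y_k.\]

Apply Stokes' theorem to $\kappa(b_j',\alpha)\wedge\d z$ on each slab, cut off at a large circle in the $z$-plane. The faces $s = 0$ and $s = \ell$ cancel. The two faces at height $s_j$ contribute
\[-\int\kappa(\xi_j',\dbar b_j)\wedge\d z = 2\pi i\res_{z_j}\kappa(\xi_j',X_j^L)\,\d z - \oint\kappa(\xi_j', Y_j + \Lambda(s_j))\,\d z.\]
On the lateral boundary, $\kappa(\Lambda',\alpha_s) = O(r^{-2-2\delta})$ is negligible. What remains is
\[-\oint\sum_{j=0}^k\kappa\big(Y_j',\Lambda(s_{j+1}) - \Lambda(s_j)\big)\d z = -\oint\Big(\kappa(Y_k',\Lambda(\ell)) - \sum_{j=1}^k\kappa(\xi_j',\Lambda(s_j))\Big)\d z.\]
When we add these, the terms in $\Lambda(s_j)$ cancel. Since $-\oint = 2\pi i\res_\infty$, the total is $2\pi i$ times \eqref{Omega}.

Now suppose $\d F(X) = 0$, so that $\alpha = \dbar u$ with $u$ bounded. Then $b_j - u$ is holomorphic and of polynomial growth, so it is an algebraic section of $\mf g_{P_j}$. Use these sections to change the trivializations. Afterwards every $\xi_j$ is zero and $Y_0$ has depth $\ge 0$, which means that $X$ is the trivial deformation.
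\end{proof}

\begin{theorem} \label{rotation_thm}
The space $\mon_G$ is a hyperk\"ahler orbifold of complex dimension $\mathsf d$, independent of the choice of small $\delta$. For every $\zeta \in \CC$, the map $H_\zeta$ is an isomorphism of complex orbifolds from $(\mon_G,I_\zeta)$ to $\epsconn_G^{\mathrm{st}}$.
\end{theorem}

\begin{proof}
Countably many charts $\mc U$ as in Proposition \ref{family_prop} cover $\epsconn_G^{\mathrm{st}}$. By Theorem \ref{KH_thm}, each slice is therefore covered by the images of countably many smooth maps from manifolds of real dimension $2\mathsf d$. So its dimension is at most $2\mathsf d$: otherwise we could project a chart of the slice onto $\RR^{2\mathsf d+1}$ and contradict Sard's theorem.

Since $F$ is an immersion, the dimension is exactly $2\mathsf d$ and $F$ is a local diffeomorphism. Section \ref{HK_section} now provides the hyperk\"ahler structure, and $F$ is a local biholomorphism for $I_\zeta$. Together with the equivalence of groupoids in Theorem \ref{KH_thm}, this makes $H_\zeta$ an isomorphism of orbifolds. Finally, the slice for one rate embeds in the slice for a smaller rate, and the two have the same dimension.
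\end{proof}

This completes the proof of Theorem \ref{main_thm}.

\section{The Large Radius Limit and $\eps$-Opers} \label{limit_section}

\subsection{Convergence on Attracting Sets}
In this section $g_\infty$ has centralizer $T$. Fix $a$ and numbers $0 < \mathsf t_1 < \cdots < \mathsf t_k < 1$. Let $\mc N$ be the stack of $\eps$-connections in which $(\eps,z_1,\ldots,z_k,\gamma)$ are allowed to vary. By Lemma \ref{regular_lemma} it doesn't depend on $\theta$. The proof of Proposition \ref{smooth_prop} shows that it is an orbifold near each stable object, smooth over the space of parameters. Dilation of the $z$-line defines an action of $\CC^\times$ on $\mc N$, in which all the parameters have weight one.

Let $x \in \mc N$ be a multiplicative Higgs bundle with parameters $(0,w_j,\gamma)$, stable for the heights $\mathsf t_j$ and the weight $a$. For each $\ell$ it corresponds to a monopole with $p_j = (\ell\mathsf t_j,w_j)$ and $c = \gamma/\ell$. For $\zeta = \eps/2\ell$ small, put
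\[\Theta_\ell(x,\eps) = H_\zeta H_0^{-1}(x) \in \mc N.\]
By \eqref{dictionary}, its parameters are $(\eps,\ w_j + \eps\mathsf t_j - \zeta^2\bar w_j,\ \gamma + \eps a - \zeta^2\gamma^*)$. Rescaling $M$, or rotating $w$, $c$ and $\zeta$ by the same phase $u$, shows that
\begin{equation} \label{scaling}
\Theta_\ell(x,\eps) = \ell\cdot\Theta_1(\ell^{-1}\cdot x,\ \eps/\ell), \qquad \Theta_1(u\cdot x,u\eps) = u\cdot\Theta_1(x,\eps) \quad \text{for } |u| = 1.
\end{equation}

Let $x_0$ be a stable multiplicative Higgs bundle which is equivariant for dilations. The circle acts on an orbifold chart of $\mc N$ at $x_0$. It acts linearly in suitable coordinates $y_i$, one of which is $\eps$, with weights $n_i \in \ZZ$. The \emph{attracting set} $W$ is the vector space spanned by the directions of positive weight. The chart extends by dilation to a map $W \to \mc N$. Write $W_\eps$ for the fibers of the coordinate $\eps$, so that $W = W_0 \times \CC$.

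\begin{lemma} \label{smooth_rotation_lemma}
In this chart $\Theta_1$ is smooth near $(x_0,0)$.
\end{lemma}

\begin{proof}
Take $\ell = 1$. A point $y$ of the chart determines $\zeta$, $w_j$ and $c$ smoothly, by inverting \eqref{dictionary}. Identify the manifolds $M^\circ$ for nearby $w_j$ by diffeomorphisms that are translations near the $p_j$ and the identity on the end. Changing $c$ changes the model by a $\mf t$-valued element of $C^j_1$, and the parallel sections of its adjoint bundle form $\mf t$ for every $c$. So the spaces $\mc E^i$ are independent of the parameters, and the equations depend smoothly on them. By the implicit function theorem the slices form a smooth family $\widetilde{\mc S}$.

Now repeat Lemma \ref{approx_lemma} and Proposition \ref{family_prop} with $y$ as the parameter, after diagonalizing $g$ to high order. The term $\mathsf B$ is a $\mf t$-valued combination of $w^{-2}, w^{-3}, \ldots$, plus a remainder of arbitrarily high order. Each derivative of the remainder in $y$ costs at most a factor of $r$, through the dependence of $\mathbf e$ and $s$ on $\zeta$. The resulting map from the chart to $\widetilde{\mc S} \times \CC_\zeta$ is thus of class $C^j$ for every $j$. It covers a local diffeomorphism of parameter spaces, and it is a local diffeomorphism on the fibers by Theorem \ref{rotation_thm}. Its inverse $(\DD,\zeta) \mapsto H_\zeta(\DD)$ is therefore smooth, and so is $\Theta_1$.
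\end{proof}

\begin{theorem} \label{limit_thm}
As $\ell \to \infty$, the maps $\Theta_\ell$ converge locally uniformly on $W_0 \times \CC$. For each $\eps$ the limit is a polynomial isomorphism $W_0 \to W_\eps$. It takes the parameters $(w_j,\gamma)$ to $(w_j + \eps\mathsf t_j,\ \gamma + \eps a)$.
\end{theorem}

\begin{proof}
By rescaling it suffices to work near the origin. Expand the $i$th component of $\Theta_1|_W$ in monomials $y^I\bar y^J$, and write $n(I) = \sum I_in_i$. By the second identity in \eqref{scaling}, only monomials with $n(I) - n(J) = n_i$ occur. By the first, such a monomial enters $\Theta_\ell$ multiplied by
\[\ell^{\,n_i - n(I) - n(J)} = \ell^{-2n(J)}.\]
The Taylor remainder of order $p$ contributes $O(\ell^{n_i-p})$, and we may take $p > n_i$. All the weights on $W$ are positive, so exactly the monomials with $J = 0$ survive.

The limit is therefore a holomorphic polynomial of weight $n_i$. It vanishes if $n_i \le 0$, so the limit map takes values in $W$. Since $\Theta_1(x,0) = x$, its components on $W_0$ have the form $y_i + \eps f_i(y)$, where $f_i$ has weight $n_i - 1$ and so involves only coordinates of weight less than $n_i$. The map is triangular, hence invertible.
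\end{proof}

\subsection{The Multiplicative Hitchin Section}
Let $G$ be simple and adjoint, of rank $n$, with Borel subgroup $B$, simple roots $\alpha_i$, root vectors $e_i$, and representatives $\sigma_i$ of the simple reflections. The Steinberg section
\[\Sigma(q) = \prod_{i=1}^n\exp(q_ie_i)\sigma_i, \qquad q \in \CC^n,\]
meets every regular conjugacy class, and is transverse to the classes it meets \cite{Steinberg}. Choose $\bar q$ with $\Sigma(\bar q)$ conjugate to $g_\infty$. Suppose that $\lambda = \sum_j\omega_j^\vee$ is non-zero and equal to $\sum_id_i\alpha_i^\vee$ with $d_i \in \ZZ$. Consider the $\eps$-connections on the trivial bundle over $\mathbb A^1$ of the form
\begin{equation} \label{oper}
g(z) = \Sigma(q(z))\prod_{j=1}^k(z-z_j)^{-\omega_j^\vee}, \qquad q_i(z) = \bar q_iz^{d_i} + \text{(polynomial of lower degree)},
\end{equation}
where the factor $\Sigma(q(z))$ is included in $g_k$. For $\eps = 0$ these form the \emph{multiplicative Hitchin section}, in the $p$-twisted form of \cite[Section 9]{EP}. For $\eps \neq 0$ they are the \emph{$\eps$-opers} in canonical form, the additive version of those in \cite{FKSZ}.

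To specify the structure at infinity, define the coweight $\eta$ by $\alpha_i(\eta - \sum_{j<i}d_j\alpha_j^\vee) = d_i$. Moving $z^{-\eta}$ past the factors of $\Sigma$ one at a time gives
\begin{equation} \label{steinberg_scaling}
z^{-\eta}\,\Sigma(q)\,z^{\eta-\lambda} = \Sigma(z^{-d_1}q_1, \ldots, z^{-d_n}q_n).
\end{equation}
So in the frame $z^\eta$ we have $g = \Sigma(\bar q) + O(1/z)$, and \eqref{oper} is a point of $\mc N$ by Lemma \ref{regular_lemma}. This defines a map to $\mc N$ from the affine space $\mathbb A$ of all $(\eps,z_j,q_i)$. By \eqref{steinberg_scaling} it is equivariant for a $\CC^\times$-action on $\mathbb A$ with positive weights. Let $x_0$ be the image of the fixed point.

\begin{corollary} \label{oper_cor}
If $x_0$ is stable, then $\lim_{\ell\to\infty}\Theta_\ell(\cdot,\eps)$ exists on the whole multiplicative Hitchin section and maps it isomorphically onto the space of $\eps$-opers. For $a = 0$, the object $x_0$ is stable for all $\bar q$ in a non-empty Zariski open set.
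\end{corollary}

\begin{proof}
For the first statement it suffices to show that $\mathbb A \to W$ is an isomorphism. The symplectic form $\Omega$ has weight one, so on the tangent space to the fiber of $\mc N$ at $x_0$ it pairs weight $p$ with weight $1-p$. Exactly half of these weights are therefore positive. Adding the $n+k+1$ parameters, we find
\[\dim W = (\langle\rho,\lambda\rangle - n) + (n+k+1) = \sum_id_i + k + 1 = \dim\mathbb A.\]
A vector in the kernel of the differential at the fixed point leaves $\eps$ and the $z_j$ at zero, and moves $g(z)$ within its conjugacy class. It vanishes by \eqref{steinberg_scaling} and transversality. So the map is an isomorphism near the fixed point, and hence everywhere by equivariance.

Now take $a = 0$. In the frame $z^\eta$, the Higgs field of $x_0$ is the constant $\Sigma(\bar q)$. This fixes only finitely many parabolic subgroups, so invariant reductions are constant. It suffices to test the Borel subgroups $B'$ containing $\Sigma(\bar q)$, together with their highest weight vectors $v$, for one multiple $\chi$ of each fundamental weight. Put $\eta_j = \eta - \omega_1^\vee - \cdots - \omega_j^\vee$. In a frame of $P_j$ over $\mathbb A^1$, the line $L_j$ is spanned by $z^{\eta_j}v$, so
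\[\deg L_j = \min\{\beta(\eta_j) : v \text{ has a non-zero component of weight } \beta\}.\]
This minimum can only increase under specialization of $(\bar q,B')$. As the flag variety is projective, the set of $\bar q$ for which all the stability inequalities hold is Zariski open. We'll check that it contains $0$.

The element $\Sigma(0)$ represents a Coxeter element, which permutes the weights occurring in $v$. Their sum is invariant, and so is zero. Hence $\deg L_j \le 0$, with equality only if all these weights annihilate $\eta_j$. If equality held for every $j$, they would all annihilate $\lambda = \eta_0 - \eta_k$. The lowest weight $w_0\chi$ is negative on $\lambda$, so it remains to show that this weight occurs in $v$, that is, that $B'$ is opposite to $B$.

Join $B$ to its conjugate by $\Sigma(0)$ by a gallery of type $(\sigma_1,\ldots,\sigma_n)$. The two ends have the same position $u$ relative to $B'$. At step $i$ the position is either unchanged or multiplied by $\sigma_i$, and the latter is forced if it would increase the length. A non-empty product of distinct simple reflections is non-trivial, so the position never changes. Every $\sigma_i$ therefore shortens $u$, and $u = w_0$.
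\end{proof}

\begin{thebibliography}{DFKMMN}
\bibitem[BS]{BS} S. Bando and Y.-T. Siu, Stable sheaves and Einstein--Hermitian metrics, in \emph{Geometry and Analysis on Complex Manifolds}, World Scientific, 1994.
\bibitem[Cao]{Cao} S. Cao, The Nahm transform for charge-two periodic monopoles and ALG$^*$ gravitational instantons, arXiv:2612.32752.
\bibitem[CH]{CH} B. Charbonneau and J. Hurtubise, Singular Hermitian--Einstein monopoles on the product of a circle and a Riemann surface, \emph{Int. Math. Res. Not.} (2011).
\bibitem[CD]{CD} S. Chatzimarkou and P. Dimakis, The conformal limit for Nakajima quiver varieties, arXiv:2604.17006.
\bibitem[CK]{CK} S. Cherkis and A. Kapustin, Periodic monopoles with singularities and $\mc N=2$ super-QCD, \emph{Comm. Math. Phys.} 234 (2003).
\bibitem[CFW]{CFW} B. Collier, L. Fredrickson and R. Wentworth, Conformal limits for parabolic $\mathrm{SL}(n,\CC)$-Higgs bundles, arXiv:2407.16798.
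\bibitem[CW]{CW} B. Collier and R. Wentworth, Conformal limits and the Bia{\l}ynicki-Birula stratification of the space of $\lambda$-connections, \emph{Adv. Math.} 350 (2019).
\bibitem[Don]{Donaldson} S. Donaldson, Boundary value problems for Yang--Mills fields, \emph{J. Geom. Phys.} 8 (1992).
\bibitem[DK]{DK} S. Donaldson and P. Kronheimer, \emph{The Geometry of Four-Manifolds}, Oxford University Press, 1990.
\bibitem[DFKMMN]{DFKMMN} O. Dumitrescu, L. Fredrickson, G. Kydonakis, R. Mazzeo, M. Mulase and A. Neitzke, From the Hitchin section to opers through nonabelian Hodge, \emph{J. Differential Geom.} 117 (2021).
\bibitem[EP]{EP} C. Elliott and V. Pestun, Multiplicative Hitchin systems and supersymmetric gauge theory, \emph{Selecta Math.} 25 (2019), arXiv:1812.05516.
\bibitem[Fos]{Foscolo} L. Foscolo, Deformation theory of periodic monopoles (with singularities), \emph{Comm. Math. Phys.} 341 (2016).
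\bibitem[FKSZ]{FKSZ} E. Frenkel, P. Koroteev, D. Sage and A. Zeitlin, $q$-opers, $QQ$-systems, and Bethe Ansatz, \emph{J. Eur. Math. Soc.} 26 (2024).
\bibitem[Gai]{Gaiotto} D. Gaiotto, Opers and TBA, arXiv:1403.6137.
\bibitem[Gal]{Gallego} G. Gallego, Multiplicative Hitchin fibrations and Langlands duality, arXiv:2509.14364.
\bibitem[Hei]{Heinloth} J. Heinloth, Uniformization of $\mc G$-bundles, \emph{Math. Ann.} 347 (2010).
\bibitem[Hit]{Hitchin} N. Hitchin, The self-duality equations on a Riemann surface, \emph{Proc. London Math. Soc.} 55 (1987).
\bibitem[HM]{HM} J. Hurtubise and E. Markman, Elliptic Sklyanin integrable systems for arbitrary reductive groups, \emph{Adv. Theor. Math. Phys.} 6 (2002).
\bibitem[JW]{JW} A. Jacob and T. Walpuski, Hermitian Yang--Mills metrics on reflexive sheaves over asymptotically cylindrical K\"ahler manifolds, \emph{Comm. Partial Differential Equations} 43 (2018).
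\bibitem[KP]{KP} I. Krichever and D. H. Phong, Spin chains with twisted monodromy, arXiv:hep-th/0110098.
\bibitem[Kro]{Kronheimer} P. Kronheimer, \emph{Monopoles and Taub-NUT Metrics}, M.Sc. thesis, Oxford, 1985.
\bibitem[Moc1]{MochizukiKH} T. Mochizuki, Kobayashi--Hitchin correspondence for analytically stable bundles, \emph{Trans. Amer. Math. Soc.} 373 (2020).
\bibitem[Moc2]{Mochizuki} T. Mochizuki, \emph{Periodic Monopoles and Difference Modules}, Lecture Notes in Math. 2300, Springer, 2022.
\bibitem[Sim]{Simpson} C. Simpson, Constructing variations of Hodge structure using Yang--Mills theory and applications to uniformization, \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem[Smi]{Smith} B. Smith, Singular $G$-monopoles on $S^1\times\Sigma$, \emph{Canad. J. Math.} 68 (2016).
\bibitem[Ste]{Steinberg} R. Steinberg, Regular elements of semisimple algebraic groups, \emph{Publ. Math. IH\'ES} 25 (1965).
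\bibitem[UY]{UY} K. Uhlenbeck and S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, \emph{Comm. Pure Appl. Math.} 39 (1986).
\end{thebibliography}

\end{document}
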